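\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath, amssymb, mathrsfs, fullpage, enumitem, hyperref}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Xscr}{\mathscr{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Sk}{Sk}
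\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\RZ}{RZ}
\DeclareMathOperator{\PA}{PA}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Tropical function fields of arbitrary skeleta, defect, and optimal faithful tropicalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety over a complete non-Archimedean field $K$, and let $S$ be a skeleton of its Berkovich analytification. We describe by finitely many polyhedral data the functions on $S$ which are tropicalizations of rational functions on $X$. No condition is imposed on $K$ or on $X$, the skeleton need not come from a model, and scalars are not extended. This generalizes the characterization theorem of Amini, Kawaguchi and Song for semistable pairs over discretely valued fields. We then prove that these functions form a finitely generated semifield for all $X$ and $S$ if and only if $K$ is defectless. Ducros, Hrushovski, Loeser and Ye had established finite generation for algebraically closed $K$. Finally, if $K$ is algebraically closed or discretely valued, or if $S$ comes from a semistable pair, then $2\dim X+1$ generators suffice and give a faithful tropicalization. This number is optimal.
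\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over a field $K$ which is complete for a valuation $\nu_K\colon K^\times\to\RR$, with value group $\Gamma$, valuation ring $R$ and residue field $\kappa$. The valuation may be trivial, discrete or dense. A \emph{variety} is an integral separated $K$-scheme of finite type. Let $X$ be a variety of dimension $d$ with function field $F=\Rat(X)$. We regard the points of $X^{\an}$ above the generic point of $X$ as real valuations on $F$ extending $\nu_K$.

Let $t=(t_1,\dots,t_d)$ be a transcendence basis of $F/K$. A valuation $x$ is \emph{$t$-monomial} if $x(\sum_m a_mt^m)=\min_m x(a_mt^m)$ for every polynomial with coefficients $a_m\in K$. For a finite subset $g$ of $F^\times$, put
\[
S(t;g)=\bigl\{x\in X^{\an} \bigm| x\text{ is $t$-monomial and }x(h)\geq0\text{ for all }h\in g\bigr\}.
\]
A \emph{skeleton} is a nonempty finite union $S$ of such sets, with varying $t$ and $g$. These are the closed skeleta of \cite{DHLY24}. They include the skeleton $\Sk(\Xscr,\cH)$ of a strictly semistable pair. Each $h\in F^\times$ has a \emph{tropicalization}
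\[
\trop(h)\colon S\to\RR,\qquad x\mapsto x(h).
\]
Together with $\trop(0)=\infty$, these functions form a semifield $\trop(\Rat(X))$ over $\TT\Gamma=\Gamma\cup\{\infty\}$, for the operations $\min$ and $+$ (Lemma~\ref{lem:min}).

Amini, Kawaguchi and Song \cite[Theorem~1.1]{AKS25} consider the case where $K$ is discretely valued, $X$ is smooth and projective, and $S=\Sk(\Xscr,\cH)$. They prove that the tropicalizations of rational functions on $X_{\bar K}$ are the piecewise integral $\QQ$-affine functions whose slopes at infinity agree along parallel half-lines. Our first result removes the hypotheses on $K$, on $X$ and on $S$, as well as the passage to $\bar K$.

Suitable rational functions identify $S$ with a finite union of polyhedra in some $\RR^n$. The resulting notions of \emph{piecewise affine function} and of \emph{parallel half-lines} are intrinsic (Section~\ref{sec:coordinates}). We call a function $\Phi$ on $S$ \emph{integral} if it is locally pieced together from tropicalizations. This means that each point has a neighborhood $U$, and finitely many $h_i\in F^\times$, such that at every point of $U$ the function $\Phi$ agrees with some $\trop(h_i)$.

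\begin{Theorem}[Characterization Theorem]\label{thm:char}
Let $S$ be a skeleton of a variety $X$ over $K$. There exist a finite polyhedral complex $\Delta$ with support $S$ and, for each pair of cells $\tau\preceq\sigma$, a group $M_{\tau,\sigma}$ of affine functions on $\sigma$, generated by $\Gamma$ and finitely many elements, with the following property. For a piecewise affine function $\Phi$ on $S$, the conditions below are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\Phi=\trop(h)$ for some nonzero $h\in\Rat(X)$.
\item $\Phi$ is integral, and its slopes at infinity agree along parallel half-lines.
\item The slopes of $\Phi$ at infinity agree along parallel half-lines, and the following holds for one, equivalently every, refinement $\Delta'$ of $\Delta$ on whose cells $\Phi$ is affine. If a cell $P\subseteq\sigma$ of $\Delta'$ meets the relative interiors of both $\tau$ and $\sigma$, then $\Phi|_P$ is the restriction of an element of $M_{\tau,\sigma}$.
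\end{enumerate}
Every tropicalization is piecewise affine. If $K$ is defectless, then $M_{\tau,\sigma}$ can be taken independent of $\tau$.
\end{Theorem}

Recall that $K$ is \emph{defectless} if the degree of each finite extension is the product of its ramification index and its residue degree. This holds if $K$ is algebraically closed, discretely valued, spherically complete, or of residue characteristic zero. In the presence of defect, slopes can be more constrained at the boundary of a cell than in its interior, and the index $\tau$ cannot be dropped (Remark~\ref{rem:tau}).

For semistable pairs, the integral structure is the expected one over every field.

\begin{Corollary}\label{cor:ss}
Let $K$ be nontrivially valued, and let $(\Xscr,\cH)$ be a strictly semistable pair over $R$, not necessarily proper, with generic fiber $X$. A function on $\Sk(\Xscr,\cH)$ is the tropicalization of a nonzero element of $\Rat(X)$ if and only if it is piecewise integral $\Gamma$-affine on each extended simplex, and its slopes at infinity agree along half-lines which define the same half-line of the recession fan.
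\end{Corollary}

For discretely valued $K$ with uniformizer $\varpi$, this statement over the fields $K(\varpi^{1/N})$ returns the surjectivity theorem of \cite{AKS25}, whose authors anticipated an extension to other valued fields. Earlier results are due to Baker and Rabinoff \cite{BR15} for curves, and to Amini and Iriarte \cite{AI22} for dual cone complexes over a trivially valued field. When $K$ is algebraically closed, the equivalence of (a) and (b) is also within reach of the results of Ducros, Hrushovski, Loeser and Ye \cite{DHLY24}. The main difficulty in Theorem~\ref{thm:char} is the descent to an arbitrary ground field.

\smallskip

It is proved in \cite{DHLY24}, by model theory, that $\trop(\Rat(X))$ is finitely generated over $\TT\Gamma$ if $K$ is algebraically closed. The same paper contains an example, due to Temkin, of a field for which this fails. Our second result determines the fields for which it holds. Like the theorem of \cite{DHLY24}, it allows valuations of any rank. The meaning of $\trop(\Rat(X))$ in that case is given in Section~\ref{sec:semifield}.

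\begin{Theorem}[Finite generation]\label{thm:fg}
Let $K$ be as above or, more generally, a henselian valued field of arbitrary rank. The following are equivalent.
\begin{enumerate}
\item $K$ is defectless.
\item For every skeleton of every variety $X$ over $K$, the semifield $\trop(\Rat(X))$ is finitely generated over $\TT\Gamma$.
\item The same holds for every skeleton of every projective space over $K$.
\end{enumerate}
\end{Theorem}

In particular, no extension of scalars is needed for finite generation over a complete discretely valued field.

\smallskip

Generators of $\trop(\Rat(X))$ define a \emph{faithful tropicalization}, that is, a homeomorphism of $S$ onto a polyhedral set which preserves the integral structures. For semistable pairs, faithful tropicalizations were constructed by Gubler, Rabinoff and Werner \cite{GRW16}, and again in \cite{AKS25}. In both constructions, the number of coordinates depends on the model. For curves, three coordinates suffice \cite{BR15}. We obtain the optimal bound in all dimensions. Let $\mu$ be the least integer such that each group $M_{\tau,\sigma}/\Gamma$ is generated by $\mu$ elements.

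\begin{Theorem}[Optimal faithful tropicalization]\label{thm:gen}
Let $K$ be complete and real-valued. If $\trop(\Rat(X))$ is finitely generated over $\TT\Gamma$, then it is generated by $\max\{2\dim S+1,\mu\}$ elements, and not by fewer than $\mu$.

In each of the following cases, it is generated by $2d+1$ elements, and so $S$ has a faithful tropicalization in $\RR^{2d+1}$ given by rational functions defined over $K$:
\begin{enumerate}
\item $K$ is algebraically closed or discretely valued, and $S$ is arbitrary;
\item $K$ is arbitrary, and $S$ is the skeleton of a strictly semistable pair.
\end{enumerate}
For every nontrivially valued $K$ and every $d\geq1$, there is a strictly semistable $R$-scheme of relative dimension $d$ whose skeleton has no continuous injection into $\RR^{2d}$.
\end{Theorem}

Our proofs use neither models nor resolution of singularities. We compactify $S$ by valuations of higher rank, a point of view found in \cite{Tem16, AI22, DHLY24}, and show that being a tropicalization can be tested one valuation at a time. It then remains to see how value groups vary along $S$. For defectless $K$, this rests on the generalized stability theorem \cite{Kuh10}, which is also a key input in \cite{DHLY24}. For general $K$, we pass to a spherical completion and read off the value groups from the circuits of a single linear space.

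\smallskip

Sections~\ref{sec:poly} and~\ref{sec:trop} contain the polyhedral and the valuation-theoretic preparations. Theorem~\ref{thm:char} and Corollary~\ref{cor:ss} are established in Section~\ref{sec:char}, and Theorems~\ref{thm:fg} and~\ref{thm:gen} in Section~\ref{sec:fg}.

\section{Polyhedral complexes}\label{sec:poly}

\subsection{Piecewise affine functions}
Let $\Gamma_\QQ=\Gamma\otimes\QQ$. An \emph{affine function} on $\RR^n$ is a function $y\mapsto\langle m,y\rangle+\gamma$ with $m\in\QQ^n$ and $\gamma\in\RR$. It is \emph{$\Gamma$-rational} if $\gamma\in\Gamma_\QQ$, and \emph{integral $\Gamma$-affine} if $m\in\ZZ^n$ and $\gamma\in\Gamma$. A ($\Gamma$-rational) \emph{polyhedron} is a nonempty set defined by finitely many inequalities $\ell\geq0$ with $\ell$ ($\Gamma$-rational) affine. A \emph{polyhedral set} is a finite union of polyhedra. All complexes are finite, and $P^\circ$ denotes the relative interior of $P$.

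Let $\Sigma$ be a $\Gamma$-rational polyhedral set. A function $\Phi$ on $\Sigma$ is \emph{piecewise affine}, resp.\ \emph{piecewise integral $\Gamma$-affine}, if $\Sigma$ is a finite union of $\Gamma$-rational polyhedra on each of which $\Phi$ is $\Gamma$-rational affine, resp.\ integral $\Gamma$-affine. Its \emph{slope at infinity} along a half-line $s\mapsto x+su$ in $\Sigma$ is $\lim_{s\to\infty}\Phi(x+su)/s$. Half-lines with the same vector $u$ are \emph{parallel}. Let $\PA(\Sigma)$ be the set of piecewise affine functions whose slopes at infinity agree along parallel half-lines.

The next lemma is a variant of \cite[Theorem~1.4]{AKS25} and of the Lipschitz criterion of \cite{DHLY24}.

\begin{Lemma}\label{lem:PA}
For a piecewise affine function $\Phi$ on $\Sigma$, the following are equivalent:
\begin{enumerate}
\item $\Phi\in\PA(\Sigma)$;
\item $\Phi$ is obtained from $\Gamma$-rational affine functions by sums, minima and maxima;
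\item $\Phi$ is Lipschitz.
\end{enumerate}
\end{Lemma}

\begin{proof}
Only (1)$\Rightarrow$(2) needs an argument. Write $\Sigma=\bigcup P_i$, where $P_i$ is defined by inequalities $\ell_{ik}\geq0$, and $\Phi=L_i$ is affine on $P_i$. Put $D_i=\max\{0,\max_k(-\ell_{ik})\}$. We claim that $\Phi\leq L_i+ND_i$ on $\Sigma$ for large $N$. This gives $\Phi=\min_i(L_i+ND_i)$.

It suffices to prove the claim on a polyhedron $Q\subseteq P_j$ on which $D_i$ is affine. Write $Q$ as the convex hull of finitely many points $x$, plus the cone spanned by finitely many vectors $u$. We have $D_i(x)\geq0$. If equality holds, then $x\in P_i$, and so $L_j(x)=L_i(x)$. Likewise, the slope of $D_i|_Q$ along $u$ is nonnegative. If it vanishes, then every $\ell_{ik}$ has nonnegative slope along $u$, so $P_i$ contains a half-line of direction $u$. By (1), $L_i$ and $L_j$ then have the same slope along $u$. Hence, for large $N$, the function $L_i+ND_i-L_j$ is nonnegative at all the points $x$ and has nonnegative slope along all the vectors $u$.
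\end{proof}

\subsection{Points of higher rank}
Let $\Lambda\supseteq\RR$ be a divisible ordered abelian group. By Fourier--Motzkin elimination, a finite system of strict and weak affine inequalities is solvable in $\Lambda^n$ if and only if it is solvable in $\RR^n$. We refer to this as \emph{transfer}. It allows us to speak of the $\Lambda$-points of a polyhedral set, and to evaluate piecewise affine functions on them. For $\gamma\in\Lambda$, we write $\gamma\gg0$ if $\gamma\geq\epsilon$ for some real $\epsilon>0$.

Let $y$ be a $\Lambda$-point of the support of a complex $\Delta$, and let $\sigma(y)$ be the cell whose relative interior contains $y$. Choose inequalities $\ell_i\geq0$ defining $\sigma(y)$. Let $\tau(y)$ be the subset of $\sigma(y)$ on which all the $\ell_i$ with $\ell_i(y)\not\gg0$ vanish.

\begin{Lemma}\label{lem:points}
\leavevmode
\begin{enumerate}
\item The set $\tau(y)$ is a nonempty face of $\sigma(y)$. Every polyhedron $P\subseteq\sigma(y)$ containing $y$ meets $\tau(y)^\circ$. If $\ell$ is affine and nonnegative on $\sigma(y)$, then $\ell(y)\gg0$ if and only if $\ell|_{\tau(y)}\neq0$.
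\item Let $x$ be a point of a polyhedron $P$. For suitable $\Lambda$, there is a $\Lambda$-point $y$ of $P^\circ$, infinitely close to $x$, at which no nonzero affine function on $P$ vanishes. If $P\subseteq\sigma$ meets $\sigma^\circ$ and $x\in\tau^\circ$, then $\sigma(y)=\sigma$ and $\tau(y)=\tau$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Add $\ell$ to the list of the $\ell_i$. Let $Q\subseteq P$ be defined by $\ell_i\geq\epsilon$ for those $i$ with $\ell_i(y)\gg0$, where $\epsilon>0$ is so small that $y\in Q(\Lambda)$. The sum of the remaining $\ell_i$ attains its minimum on $Q$ at some $x$. By transfer, this minimum is zero. Thus $\ell_i(x)>0$ exactly when $\ell_i(y)\gg0$. So $x\in P\cap\tau(y)^\circ$, and all the assertions follow.

(2) Choose a rational basis $u_1,\dots,u_k$ of the direction space of $P$, inside the tangent cone of $P$ at $x$. Take $y=x+\sum\epsilon_iu_i$, where the $\epsilon_i$ are positive infinitesimals which are linearly independent over $\QQ$.
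\end{proof}

\subsection{A lemma on lattices}
The following elementary sieve will be used for Theorem~\ref{thm:gen}.

\begin{Lemma}\label{lem:sieve}
Let $A_1,\dots,A_s$ be quotients of $\ZZ^n$ of rank less than $m$, and let $V_1,\dots,V_r$ be quotients of $\RR^n$ of dimension at most $m$. Suppose that, for each prime $p$, some $m$ elements of $\ZZ^n$ generate all the $A_i/pA_i$. Then some $m$ elements of $\ZZ^n$ generate all the $A_i$ and span all the $V_k$.
\end{Lemma}

\begin{proof}
Let $\mathcal P$ be the finite set of primes which are at most $s$ or divide the order of the torsion of some $A_i$. We choose $a_1,\dots,a_m$ one at a time, congruent to the given elements modulo each $p\in\mathcal P$, and such that for all $j$:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $a_1,\dots,a_j$ span a subspace of the largest possible dimension in each $A_i\otimes\RR$ and each $V_k$;
\item for $p\notin\mathcal P$, they span a subspace of $A_i/pA_i$ of dimension at least $\min\{j-1,\rk A_i\}$.
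\end{enumerate}
Suppose $a_1,\dots,a_j$ are chosen. By (i), the dimensions in (ii) equal $\min\{j,\rk A_i\}$ for all but finitely many $p\notin\mathcal P$. For an exceptional $p$, the space $\mathbb F_p^n$ is not a union of $s$ proper subspaces. We can therefore prescribe $a_{j+1}$ modulo $p$ so as to enlarge the span in every $A_i/pA_i$ which is not yet spanned. The congruences imposed on $a_{j+1}$ define a coset of a subgroup of finite index. Such a coset is not contained in a finite union of proper subspaces of $\RR^n$, so (i) can be achieved too.

In the end, $a_1,\dots,a_m$ span each $V_k$, and they generate $A_i/pA_i$ for all $i$ and $p$. Hence they generate each $A_i$.
\end{proof}

\section{Tropical preliminaries}\label{sec:trop}

Up to and including Section~\ref{sec:semifield}, $K$ is a henselian valued field of arbitrary rank.

\subsection{Notation and conventions}
We refer to \cite{EP05} for valuation theory. The value group of a valuation $w$ is written $\Gamma_w$. For a field $E$ valued by $w$, let
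\[
\gr E=\bigoplus_{\gamma}\{w\geq\gamma\}/\{w>\gamma\},
\]
and let $\init(h)\in\gr E$ be the initial form of $h\in E^\times$. The ring $\gr E$ is a domain whose nonzero homogeneous elements are invertible. A valuation on $F$ is $t$-monomial if and only if the $\init(t_i)$ are algebraically independent over $\gr K$. We will twice use the following fact: if a domain is algebraic over a subring, then each of its nonzero ideals has nonzero intersection with that subring.

Let $E'/E$ be a finite extension and let $w$ extend a valuation $\eta$ of $E$. A family $(e_i)$ in $E'^\times$ is \emph{orthogonal} at $w$ if $w(\sum a_ie_i)=\min w(a_ie_i)$ for all $a_i\in E$. Equivalently, the $\init(e_i)$ are linearly independent over $\gr E$. Maximal orthogonal families have $n(w)=[\gr E':\gr E]$ elements, and their values meet every coset of $\Gamma_\eta$ in $\Gamma_w$. The fundamental inequality reads
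\[
\sum_{w|\eta}n(w)\leq[E':E],
\]
and $(E,\eta)$ is defectless if equality holds for all $E'$. The \emph{generalized stability theorem} \cite[Theorem~1.1]{Kuh10} implies that if $K$ is defectless, then $K(t)$ is defectless for every $t$-monomial extension of $\nu_K$.

Let $\RZ(E)$ be the set of valuations of $E$ up to equivalence, with the patch topology. It is compact and Hausdorff. Its clopen subsets are the finite Boolean combinations of the sets $\{w\mid w(h)\geq0\}$, and they form a basis.

\begin{Lemma}\label{lem:newton}
Let $E'/E$ be finite and $f=(f_1,\dots,f_n)\in(E'^\times)^n$. For $m\in\ZZ^n$, let $\sum_ia_{m,i}Y^i$ be the minimal polynomial of $f^m$ over $E$. There is a finite set $\mathcal M\subset\ZZ^n$ with the following property. Let $\eta\colon E^\times\to\Lambda$ be a valuation, with $\Lambda$ divisible, and let $y\in\Lambda^n$. Then $\eta$ has an extension $w$ with $w(f)=y$ if and only if, for each $m\in\mathcal M$, the minimum
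\[
\min_i\bigl(\eta(a_{m,i})+i\langle m,y\rangle\bigr)
\]
is attained at least twice. Moreover, the restriction map $\RZ(E')\to\RZ(E)$ is open.
\end{Lemma}

\begin{proof}
Let $\mathcal M$ consist of $(n-1)[E':E]+1$ vectors, any $n$ of which are linearly independent. By the theory of Newton polygons, the condition attached to $m$ says that $\langle m,y\rangle=\langle m,w(f)\rangle$ for some extension $w$. There are at most $[E':E]$ extensions. So if the condition holds for all $m\in\mathcal M$, then one $w$ serves for $n$ of them, and $w(f)=y$. The converse is clear.

A clopen subset of $\RZ(E')$ is given by sign conditions on $w(f)$ for some tuple $f$. Eliminating $y$, with $\Lambda\neq0$, we see that its image is given by finitely many linear inequalities among the $\eta(a_{m,i})$. So the image is clopen.
\end{proof}

\begin{Lemma}\label{lem:approx}
Let $w_1,\dots,w_s$ be the extensions of $\eta$ to a finite extension $E'$ of $E$, with values in $\Gamma_\eta\otimes\QQ$. For each $e\in E'^\times$, there is $e'\in E'$ with $w_1(e'-e)>w_1(e)$ and $w_j(e')>w_1(e)$ for $j\neq1$.
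\end{Lemma}

\begin{proof}
Put $\delta_j=w_j(e)-w_1(e)$. Choose $N\geq2$ and $a\in E$ with $w_1(ae^N)=0$, so that $w_j(ae^N)=N\delta_j$. By weak approximation \cite[Theorem~3.2.7]{EP05}, there is $z$ with $w_1(z-1)>0$ and $w_j(z)>0$ for $j\neq1$. There is also $z'$ with $w_j(z')=0$ if $\delta_j<0$ and $w_j(z')>0$ otherwise. Take $e'=ze/(1+z'ae^N)$.
\end{proof}

\subsection{Monomial valuations}
Let $Z_F(t)\subseteq\RZ(F)$ be the set of $t$-monomial valuations whose ring meets $K$ in $R$. It is closed, hence compact. We view $\Gamma$ as a subgroup of $\Gamma_w$ for each $w\in Z_F(t)$.

\begin{Lemma}\label{lem:open}
The following conditions on $w\in Z_F(t)$ are open:
\begin{enumerate}
\item a given finite family is orthogonal over $K(t)$ at $w$;
\item $w$ is $t'$-monomial, for a given transcendence basis $t'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f=(f_1,\dots,f_n)$ be a tuple in $F^\times$ beginning with $t$. Let $\p_w$ be the kernel of
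\[
(\gr K)[Y_1^{\pm1},\dots,Y_n^{\pm1}]\to\gr F,\qquad Y_i\mapsto\init_w(f_i).
\]
For suitable $f$, both conditions depend only on $\p_w$. So it suffices to show that $w\mapsto\p_w$ is locally constant.

The ideal $\p_w$ is homogeneous for the grading $\deg Y_i=w(f_i)$. It is generated by its part of degree zero, since every nonzero homogeneous component of the ring contains a unit. The part of degree zero of the ring is a Laurent polynomial ring over $\kappa$. Hence $\p_w$ has finitely many homogeneous generators $\sum\init(a_m)Y^m$. Such a generator lies in $\p_{w'}$ as soon as the $w'(a_mf^m)$ are equal to each other and smaller than $w'(\sum a_mf^m)$. Therefore $\p_w\subseteq\p_{w'}$ for $w'$ near $w$.

The quotient by $\p_w$ is a domain which is algebraic over $(\gr K)[Y_1,\dots,Y_d]$. The ideal $\p_{w'}$ meets this subring trivially, because $w'$ is $t$-monomial. So $\p_w=\p_{w'}$.
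\end{proof}

\begin{Proposition}\label{prop:local}
Let $K$ be defectless and $\eta_0\in Z_{K(t)}(t)$. There exist a clopen neighborhood $V$ of $\eta_0$ in $Z_{K(t)}(t)$, pairwise disjoint clopen sets $U_1,\dots,U_s\subseteq\RZ(F)$, and finite sets $B_1,\dots,B_s\subset F^\times$ with $\sum|B_i|=[F:K(t)]$, such that for all $\eta\in V$:
\begin{enumerate}
\item $\eta$ has exactly one extension $w_i$ in each $U_i$, and no other extension to $F$;
\item $B_i$ is a maximal orthogonal family at $w_i$;
\item for $e\in B_i$, we have $w_j(e)>w_i(e)$ if $j\neq i$, and $w_i(e)=\frac1N\eta(at^m)$ with $N\geq1$, $a\in K^\times$ and $m\in\ZZ^d$ independent of $\eta$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $w_1^0,\dots,w_s^0$ be the extensions of $\eta_0$, and let $B_i$ be a maximal orthogonal family at $w_i^0$. The stability theorem gives $\sum|B_i|=[F:K(t)]$. By Lemma~\ref{lem:approx}, we can arrange that the inequalities in (3) hold at $\eta_0$. For each $e\in\bigcup B_i$ and each $j$, write $Nw_j^0(e)=\eta_0(a_{e,j}t^{m_{e,j}})$.

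Choose disjoint clopen neighborhoods $U_j$ of the $w_j^0$ such that, on $U_j$, the equalities with index $j$ persist, and so do all strict inequalities between the values of the monomials $a_{e,i}t^{m_{e,i}}$. By Lemma~\ref{lem:open}, we may also assume that $B_j$ is orthogonal at every point of $U_j\cap Z_F(t)$. By Lemma~\ref{lem:newton}, each $\eta$ near $\eta_0$ has an extension $w_j$ in each $U_j$. Since $n(w_j)\geq|B_j|$, the fundamental inequality gives (1) and (2). Property (3) holds by the choice of the $U_j$.
\end{proof}

Now fix finitely many transcendence bases $t^{(1)},\dots,t^{(r)}$. Call a valuation on $F$ \emph{admissible} if it is nonnegative on $R$ and monomial for one of these bases. Its restriction to $K$ is then a coarsening of $\nu_K$, and its own coarsenings are admissible. Separation statements similar to the next one are proved by model theory in \cite{Duc12, DHLY24}.

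\begin{Proposition}\label{prop:sep}
There is a finite set $\cE\subset F^\times$, containing the bases, such that two admissible valuations $F^\times\to\Lambda$ which agree on $K^\times\cup\cE$ are equal.
\end{Proposition}

\begin{proof}
\emph{Step 1: $K$ is algebraically closed of finite rank.} As $\nu_K$ has finitely many coarsenings, we may treat them separately. So we consider only valuations in the compact set $Z=\bigcup_jZ_F(t^{(j)})$. Each $Z_F(t^{(j)})$ is open in $Z$ by Lemma~\ref{lem:open}. By Proposition~\ref{prop:local}, $Z$ has a finite cover by clopen sets, each of which lies in some $Z_F(t^{(j)})$ and injects into $\RZ(K(t^{(j)}))$. Let $\cE$ consist of the bases and of the functions which define these clopen sets.

Two valuations which agree on $K^\times\cup\cE$ lie in a common member of the cover. Being monomial, they agree on the corresponding field $K(t^{(j)})$. They are therefore equivalent, and even equal, since $F$ is algebraic over this field.

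\emph{Step 2: $K$ is algebraically closed.} Write $F$ as the fraction field of $F_0\otimes_{K_0}K$, where $F_0$ contains the bases, and $K_0\subseteq K$ is algebraically closed of finite transcendence degree over the prime field. Then $K_0$ has finite rank. By Step~1, it suffices to show that an admissible $w$ is determined by its restrictions to $F_0$ and to $K$.

The graded ring of an algebraically closed valued field is isomorphic to the algebra of its value group over its residue field. Such an isomorphism for $K_0$ extends to one for any algebraically closed valued extension, because all the groups involved are divisible. Apply this to $K$ and to an algebraic closure of $F_0$. We find that $\gr F_0\otimes_{\gr K_0}\gr K$ embeds in the algebra of a torsion-free group over a tensor product of two extensions of an algebraically closed field. So it is a domain. It is algebraic over $(\gr K)[\init t]$, where $t$ is a basis for which $w$ is monomial. Hence the map
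\begin{equation}\label{eq:inj}
\gr F_0\otimes_{\gr K_0}\gr K\to\gr F
\end{equation}
is injective.

In particular, $w|_{F_0}$ decides for which bases $w$ is monomial. So $w|_{F_0}$ and $w|_K$ determine $\eta=w|_{K(t)}$. Every extension $u_0$ of $\eta|_{K_0(t)}$ to $F_0$ has a common extension $u$ with $\eta$ to the field $F=F_0\otimes_{K_0(t)}K(t)$. The injectivity of \eqref{eq:inj} for $u$ gives $n(u)\geq n(u_0)$. By the stability theorem, $\sum n(u_0)=[F_0:K_0(t)]=[F:K(t)]$. The fundamental inequality now shows that $u$ is determined by $u_0$.

\emph{Step 3: the general case.} Let $F'=F\bar K$ be a compositum, and let $\cE'\subset F'$ be given by Step~2. Apply Lemma~\ref{lem:newton} to $F(\cE')/F$ and the tuple $\cE'$. Let $\cE$ consist of the bases and the nonzero coefficients $a_{m,i}$ with $m\in\mathcal M$.

Suppose that admissible valuations $w_1,w_2$ agree on $K^\times\cup\cE$; we may take $\Lambda$ divisible. By the lemma, they have extensions to $F'$ which agree on $\cE'$. These extensions agree on $\bar K$, since a coarsening of a henselian valuation is henselian. They are admissible over $\bar K$, since $\gr\bar K$ is algebraic over $\gr K$. Hence they are equal.
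\end{proof}

\subsection{The semifield of tropicalized functions}\label{sec:semifield}
Put
\[
\tS(t;g)=\{w\in Z_F(t)\mid w(h)\geq0\text{ for all }h\in g\}.
\]
To a skeleton $S=\bigcup S(t^{(j)};g^{(j)})$ we attach the compact set $\tS=\bigcup\tS(t^{(j)};g^{(j)})$. If $K$ has higher rank, we take nonempty sets $\tS$ of this form as the definition of skeleta. Let $G\subseteq\prod_{w\in\tS}\Gamma_w$ be the group of the families $\trop(h)=(w(h))_w$, for $h\in F^\times$. Then $\trop(\Rat(X))=G\cup\{\infty\}$. We will see in Section~\ref{sec:coordinates} that this agrees with the definition in the introduction.

\begin{Lemma}\label{lem:min}
The group $G$ is stable under $\min$.
\end{Lemma}

\begin{proof}
We use a device from the theory of holomorphy rings, cf.\ \cite{Roq73}. Let $h\in F^\times$. For each of our bases $t$, choose a nontrivial relation $\sum_mc_mb_m(h)t^m=0$, where $c_m\in K^\times$ and $b_m\in R[Y]$ has nonzero reduction $\bar b_m$. Let $b\in R[Y]$ be monic, with reduction divisible by all the $\bar b_m$.

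Suppose that $w\in\tS$ satisfies $w(h)=0$, and that the residue $\bar h$ is algebraic over $\kappa$. Then $\bar b(\bar h)=0$. Otherwise, the initial form of one of the relations would make the $\init(t_i)$ algebraically dependent over $\gr K$, for a basis $t$ for which $w$ is monomial.

It follows that, for $i=1,2$ and all $w\in\tS$,
\[
w\bigl(1+h^ib(h)\bigr)=(i+\deg b)\min\{0,w(h)\}.
\]
Indeed, this is clear if $w(h)\neq0$. If $w(h)=0$, an equation $1+\bar h^i\bar b(\bar h)=0$ would make $\bar h$ algebraic, and so give $1=0$. Thus $\min\{0,\trop(h)\}$ is the tropicalization of $(1+h^2b(h))/(1+hb(h))$.
\end{proof}

An \emph{$\ell$-subgroup} of $G$ is a subgroup stable under $\min$, and hence under $\max$. For $f\subset F^\times$, let $\langle\Gamma,f\rangle$ be the $\ell$-subgroup generated by $\Gamma$ and the tropicalizations of the elements of $f$. These tropicalizations generate the semifield $G\cup\{\infty\}$ over $\TT\Gamma$ if and only if $G=\langle\Gamma,f\rangle$. For an $\ell$-subgroup $H$, we put $H_\QQ=H\otimes\QQ$ and $H(w)=\{h(w)\mid h\in H\}$. The group $H(w)$ is generated by the values at $w$ of any set of generators of $H$.

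\begin{Proposition}\label{prop:lg}
\leavevmode
\begin{enumerate}
\item Let $H\subseteq G$ be an $\ell$-subgroup, let $C\subseteq\tS$ be closed, and let $\Phi\in H_\QQ$. If $\Phi(w)\in H(w)$ for all $w\in C$, then $\Phi$ agrees on $C$ with an element of $H$.
\item With $\cE$ as in Proposition~\ref{prop:sep}, we have $\langle\Gamma,\cE\rangle_\QQ=G_\QQ$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We first recall the lattice argument of Kakutani and Krein. Let $H'$ be a sublattice of $G_\QQ$ and $\Phi\in G_\QQ$. Suppose that for all $w,w'\in C$ some $h_{w,w'}\in H'$ agrees with $\Phi$ at $w$ and $w'$. The locus where two elements of $G_\QQ$ agree is clopen. By compactness, a maximum $h_w$ of finitely many $h_{w,w'}$ satisfies $h_w\geq\Phi$ on $C$, and $h_w(w)=\Phi(w)$. By compactness again, a minimum of finitely many $h_w$ equals $\Phi$ on $C$. In both parts, it is therefore enough to interpolate at two points $w,w'$.

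(1) Choose $h,h'\in H$ with $h(w)=\Phi(w)$ and $h'(w')=\Phi(w')$, and $N\geq1$ with $N\Phi\in H$. Put $u=N|\Phi-h|\in H$. Then $\max\{h-u,\min\{h',h+u\}\}$ agrees with $\Phi$ at $w$ and $w'$.

(2) Put $\Lambda=\Gamma_w\otimes\QQ$ and $\Lambda'=\Gamma_{w'}\otimes\QQ$. Let $D\subseteq\Lambda\times\Lambda'$ be the image of $\langle\Gamma,\cE\rangle_\QQ$. It is a subgroup and a sublattice. It surjects onto both factors, since $\cE$ contains the bases.

The subgroup $I=\{\gamma\mid(\gamma,0)\in D\}$ is convex. Indeed, if $0\leq\delta\leq\gamma\in I$ and $(\delta,\delta')\in D$, then $(\delta,0)=\max\{0,\min\{(\delta,\delta'),(\gamma,0)\}\}$. Define $I'\subseteq\Lambda'$ in the same way. By Goursat's lemma, $D$ is the preimage of the graph of an isomorphism $\Lambda/I\simeq\Lambda'/I'$. This isomorphism preserves the order, as $D$ is a sublattice.

The coarsenings $w\bmod I$ and $w'\bmod I'$ are thus admissible valuations with values in one group, and they agree on $K^\times\cup\cE$. So they are equal. This means that $(w(h),w'(h))\in D$ for all $h\in F^\times$.
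\end{proof}

\subsection{Coordinates on a skeleton}\label{sec:coordinates}
We return to a complete real-valued field $K$. A \emph{$\Lambda$-point} of $S$, for a divisible ordered group $\Lambda\supseteq\RR$, is a valuation $F^\times\to\Lambda$ which extends $\nu_K$ and whose class lies in $\tS$. The $\RR$-points form $S$. Since ordered abelian groups can be amalgamated over $\Gamma$, every element of $\tS$ is represented by a $\Lambda$-point for some $\Lambda$.

Let $f=(f_1,\dots,f_n)$ be a tuple in $F^\times$ containing all the $t^{(j)}$ and $g^{(j)}$, and put $\iota(w)=w(f)$. Apply Lemma~\ref{lem:newton} to the extensions $F/K(t^{(j)})$. For monomial $\eta$, each finite value $\eta(a_{m,i})$ is a difference of two minima of integral $\Gamma$-affine functions of $\eta(t^{(j)})$. It follows that $\Sigma=\iota(S)$ is a $\Gamma$-rational polyhedral set, and that $\iota$ maps the $\Lambda$-points of $S$ onto those of $\Sigma$. Including a given $h$ in $f$ and using transfer, we see that $\trop(h)$ vanishes on $\tS$ if it vanishes on $S$. So $G$ is the group of functions on $S$ considered in the introduction.

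We call $f$ a \emph{system of coordinates} if moreover $\langle\Gamma,f\rangle_\QQ=G_\QQ$. Such systems exist by Proposition~\ref{prop:lg}(2). For a system of coordinates, every $\trop(h)$ is a Lipschitz piecewise affine function of $\iota$. So $\iota\colon S\to\Sigma$ is a homeomorphism, and it is bijective on $\Lambda$-points. We identify $S$ with $\Sigma$. Lemma~\ref{lem:PA} then gives
\begin{equation}\label{eq:GQ}
G_\QQ=\PA(\Sigma).
\end{equation}

Two systems of coordinates differ by a bi-Lipschitz piecewise affine bijection. A half-line $\lambda$ in $S$ defines a valuation on $F$, trivial on $K$, by
\[
\nu_\lambda(h)=\lim_{s\to\infty}\lambda(s)(h)/s.
\]
By \eqref{eq:GQ}, two half-lines $\lambda,\lambda'$ are parallel if and only if $\nu_\lambda=\nu_{\lambda'}$. Thus the notions used in Theorem~\ref{thm:char} do not depend on $f$.

\section{Characterization theorem}\label{sec:char}

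In this section, $K$ is complete and real-valued, and a system of coordinates is fixed. By \eqref{eq:GQ} and Proposition~\ref{prop:lg}(1),
\begin{equation}\label{eq:crit}
G=\{\Phi\in\PA(\Sigma)\mid\Phi(w)\in\Gamma_w\text{ for all }w\in\tS\}.
\end{equation}
We have to turn these infinitely many conditions into finitely many conditions on polyhedra. In particular, we must show that valuations at infinity impose nothing new.

\subsection{Value groups along the skeleton}

\begin{Proposition}\label{prop:values}
There are finitely many triples $(\Omega_k,\Psi_k,\Xi_k)$ with the following properties. The set $\Omega_k\subseteq\Sigma$ is a Boolean combination of polyhedra, $\Psi_k$ belongs to $G_\QQ$, and $\Xi_k\geq0$ is affine on each cell of some complex with support $\Sigma$. For every $\Lambda$-point $w$ of $S$,
\[
\Gamma_w=\Gamma+\sum_{k\,:\ w\in\Omega_k,\ \Xi_k(w)\gg0}\ZZ\,\Psi_k(w).
\]
If $K$ is defectless, we can take $\Xi_k=1$ for all $k$.
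\end{Proposition}

\begin{proof}
Let $t$ be one of our bases. The set $\tS\cap Z_F(t)$ is clopen in $\tS$ by Lemma~\ref{lem:open}, and clopen subsets of $\tS$ are described by Boolean combinations of polyhedra. By compactness, it suffices to construct the triples on a clopen neighborhood of a given point $w_0\in Z_F(t)$. We include the $\trop(t_i)$ among the $\Psi_k$, with $\Xi_k=1$. It then remains to generate $\Gamma_w$ modulo $\Gamma_\eta=\Gamma+\sum\ZZ\,w(t_i)$, where $\eta=w|_{K(t)}$.

If $K$ is defectless, we use the functions $\trop(e)$, $e\in B_i$, of Proposition~\ref{prop:local}. In the general case, we may thus assume that $\nu_K$ is nontrivial. Let $\KK$ be a maximal immediate extension of $K$; it is spherically complete. We need two standard facts on finite-dimensional normed spaces \cite[\S\S2.4, 2.6]{BGR84}, \cite[Chapters~3 and~5]{vR78}, with norms $\nu$ written additively.
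\begin{enumerate}[label=\textnormal{(N\arabic*)}]
\item Over $K$, for every real $\epsilon>0$, each nonzero vector belongs to a basis $(c_i)$ such that $\nu(\sum a_ic_i)\leq\min\nu(a_ic_i)+\epsilon$ for all $a_i\in K$.
\item Over $\KK$, each orthogonal family extends to an orthogonal basis.
\end{enumerate}

\emph{Step 1: a basis over $\bar K$.} Let $F'=F\bar K$ be a compositum. Each $\eta\in Z_{K(t)}(t)$ has a unique extension to $\bar K(t)$, which is monomial and is again denoted by $\eta$. Apply Proposition~\ref{prop:local} to $F'/\bar K(t)$ at the restriction of $w_0$. Number the sets $U_i$ so that $U_1$ contains an extension of $w_0$.

A clopen subset of $\RZ(F')$ is defined over a finite extension of $F$, so its image in $\RZ(F)$ is open by Lemma~\ref{lem:newton}. Hence, for all $w\in Z_F(t)$ in a clopen neighborhood of $w_0$, the valuation $\eta=w|_{K(t)}$ lies in $V$, and its extensions $w_1',\dots,w_s'$ to $F'$ satisfy $w_1'|_F=w$. From now on, $w$ is a $\Lambda$-point in this neighborhood.

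Put $B=\bigsqcup B_i$, and $y_e=w_i'(e)$ for $e\in B_i$. Each $y_e$ is a fixed $\Gamma$-rational affine function of $w(t)$. By properties (2) and (3) of Proposition~\ref{prop:local}, for $h=\sum_{e\in B}a_ee$ with $a_e\in\bar K(t)$ not all zero, we have
\begin{equation}\label{eq:omega}
\omega(h):=\min_iw_i'(h)=\min_{e\in B}\bigl(\eta(a_e)+y_e\bigr).
\end{equation}
Moreover, $w_1'(h)=\omega(h)$ if and only if the last minimum is attained at some $e\in B_1$. In particular, $B$ is a basis of $F'$ over $\bar K(t)$. Fix a finite extension $L$ of $K$ such that $F\subseteq\VV_0:=\bigoplus_{e\in B}L(t)\,e$.

\emph{Step 2: extension of scalars to $\KK$.} On $L\otimes_K\KK$, let $\nu(z)$ be the supremum of $\min_i(\nu(l_i)+\nu(c_i))$ over all expressions $z=\sum l_i\otimes c_i$. By (N1), this is a norm which extends the valuation of $L$. Let $l_1,\dots,l_a$ be a maximal orthogonal family in $L$ over $K$. It remains orthogonal over $\KK$, because $\KK/K$ is immediate. By (N2), it extends to an orthogonal basis $(l_j)$ of $L\otimes_K\KK$.

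The space $\VV=\VV_0\otimes_{K(t)}\KK(t)$ has the basis $(l_je)$ over $\KK(t)$, indexed by the pairs $\alpha=(j,e)$. Call $\alpha$ \emph{rational} if $j\leq a$, and put $y_\alpha=\nu(l_j)+y_e$. Extend $\eta$ monomially to $\KK(t)$; its value group does not change. For $z\in\VV$ with coordinates $z_\alpha$, put
\[
\omega(z)=\min_\alpha\bigl(\eta(z_\alpha)+y_\alpha\bigr).
\]
For coefficients $z_{e,m}\in L\otimes_K\KK$, we have
\begin{equation}\label{eq:poly}
\omega\Bigl(\sum_{e,m}z_{e,m}t^me\Bigr)=\min_{e,m}\bigl(\nu(z_{e,m})+\eta(t^m)+y_e\bigr).
\end{equation}
So the two definitions of $\omega$ agree on $\VV_0$.

Let $z\neq0$. An index $\alpha$ is \emph{leading} for $z$ if $\eta(z_\alpha)+y_\alpha=\omega(z)$. We call $z$ \emph{good} if $\eta(z_\beta)+y_\beta-\omega(z)\gg0$ for every nonrational $\beta$. Both notions are invariant under scaling.

Every nonzero $z\in\VV_0$ is good. To see this, clear denominators, so that $z$ is as in \eqref{eq:poly} with $z_{e,m}\in L$. By the maximality of $l_1,\dots,l_a$, each nonzero $z_{e,m}$ differs from an element of $\sum_{j\leq a}Kl_j$ by an element of strictly larger valuation. These finitely many gains are positive real numbers, so $z$ is good.

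\emph{Step 3: descent of good vectors.} Let $W=F\otimes_{K(t)}\KK(t)\subseteq\VV$. This subspace does not depend on $w$. We claim that for every good $z\in W$, there is $h\in F$ with $\omega(z-h)>\omega(z)$.

Since $\KK/K$ is immediate, we can approximate the coefficients of polynomials over $\KK$ by elements of $K$. So each $q\in\KK(t)^\times$ admits $q'\in K(t)$ with $\eta(q-q')-\eta(q)\gg0$. Applying this to a denominator of $z$, we reduce to the case $z\in F\otimes_K\KK$. Applying it to the coordinates of $z$ with rational index, and discarding the other coordinates, we obtain $z_0\in\VV_0$ and a real $\epsilon>0$ with
\[
\omega(z-z_0)>\omega(z)+3\epsilon.
\]
After multiplying $z$ and $z_0$ by an element of $K[t]$, we can write $z-z_0=\sum z_{e,m}t^me$ with $z_{e,m}\in L\otimes_K\KK$. Express each nonzero $z_{e,m}$ as a finite sum of tensors $l\otimes c$ with $\nu(l)+\nu(c)>\nu(z_{e,m})-\epsilon$.

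Let $C\subseteq\KK$ be a finite-dimensional $K$-subspace which contains $1$ and all these elements $c$, and such that $z\in F\otimes_KC$. By (N1), there is a $K$-linear map $\pi\colon C\to K$ with $\pi(1)=1$ and $\nu(\pi(c))\geq\nu(c)-\epsilon$ for all $c$. Put $h=(\mathrm{id}\otimes\pi)(z)\in F$. Then $h-z_0=(\mathrm{id}\otimes\pi)(z-z_0)$, so \eqref{eq:poly} gives $\omega(h-z_0)>\omega(z)+\epsilon$. The claim follows.

\emph{Step 4: circuits.} A \emph{circuit} of $W$ is a nonzero vector of minimal support. Up to scaling, there are finitely many circuits. We claim that if $\alpha$ is leading for a good vector $z\in W$, then it is leading for a good circuit.

The index $\alpha$ is rational. Lower the weights $y_\beta$ of all nonrational indices by a real $\epsilon>0$, so small that $\alpha$ is still leading for $z$. Among the vectors of $W$ for which $\alpha$ is leading with respect to the new weights, choose $c$ with minimal support. For the original weights, $c$ is good and $\alpha$ is leading.

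Suppose that $c$ is not a circuit. Then the vectors of $W$ with support inside that of $c$ form a space of dimension at least two. This space contains some $c'\neq0$ with $c'_\alpha=0$. Choose $\beta$ in the support of $c'$ which minimizes $\eta(c'_\beta/c_\beta)$, and scale $c'$ so that $c'_\beta=c_\beta$. Then $c-c'$ has smaller support than $c$ and the same $\alpha$-coordinate. Each of its coordinates has valuation at least that of the corresponding coordinate of $c$. This contradicts the choice of $c$.

\emph{Step 5: conclusion.} We show that $\Gamma_w$ is the union of the cosets $y_\alpha+\Gamma_\eta$, where $\alpha=(j,e)$ runs through the indices with $e\in B_1$ which are leading for some good circuit.

Let $\gamma\in\Gamma_w$. By Lemma~\ref{lem:approx} for $F/K(t)$, there is $h\in F$ with $w(h)=\gamma$ and with larger value at all other extensions of $\eta$. Then $w_1'(h)=\omega(h)$. So some $\alpha=(j,e)$ with $e\in B_1$ is leading for $h$, and $\gamma\in y_\alpha+\Gamma_\eta$. By Steps 2 and 4, $\alpha$ is leading for a good circuit.

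Conversely, let $\alpha=(j,e)$, with $e\in B_1$, be leading for a good circuit. By Step~3, it is leading for some $h\in F$. Then the minimum in \eqref{eq:omega} is attained at $e$, and so $w(h)=\omega(h)\in y_\alpha+\Gamma_\eta$.

We now attach a triple to each circuit $c$, taken up to scaling, and each rational $\alpha=(j,e)$ with $e\in B_1$. Let $\Omega$ be the part of our neighborhood where $\alpha$ is leading for $c$. Let $\Psi=y_\alpha$; it is $\Gamma$-rational because $l_j\in L$. Let $\Xi$ be the minimum of $1$ and of the functions $\eta(c_\beta)+y_\beta-\omega(c)$, for $\beta$ nonrational in the support of $c$. These triples have the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}
Choose a complex $\Delta$ with support $\Sigma$ such that each $\Omega_k$ is a union of relative interiors of cells, and all the $\Psi_k$ and $\Xi_k$ are affine on each cell. For $\tau\preceq\sigma$, put
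\[
M_{\tau,\sigma}=\Gamma+\sum_{k\,:\ \sigma^\circ\subseteq\Omega_k,\ \Xi_k|_\tau\neq0}\ZZ\,\Psi_k|_\sigma.
\]
If $K$ is defectless, this group does not depend on $\tau$. By Proposition~\ref{prop:values} and Lemma~\ref{lem:points}(1), every $\Lambda$-point $w$ of $S$ satisfies
\begin{equation}\label{eq:M}
\Gamma_w=\{\ell(w)\mid\ell\in M_{\tau(w),\sigma(w)}\}.
\end{equation}

By \eqref{eq:GQ}, every tropicalization is piecewise affine, and (a) implies (b).

Assume (b). Let $\Delta'$ be any refinement on whose cells $\Phi$ is affine, and let $P,\tau,\sigma$ be as in (c). Take $x\in P\cap\tau^\circ$, and let $w$ be the $\Lambda$-point given by Lemma~\ref{lem:points}(2). On a small box around $x$, the function $\Phi$ agrees at each point with one of finitely many tropicalizations. By transfer, the same holds at $w$, so $\Phi(w)\in\Gamma_w$. By \eqref{eq:M}, there is $\ell\in M_{\tau,\sigma}$ with $\Phi(w)=\ell(w)$. By the choice of $w$, this forces $\Phi|_P=\ell|_P$. So (c) holds for every $\Delta'$.

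Assume that (c) holds for one $\Delta'$. Then $\Phi\in\PA(\Sigma)$. Let $w$ be any $\Lambda$-point of $S$, and let $P$ be the cell of $\Delta'$ whose relative interior contains $w$. Then $P$ is contained in $\sigma(w)$ and meets $\sigma(w)^\circ$. It also meets $\tau(w)^\circ$, by Lemma~\ref{lem:points}(1). Hence (c) and \eqref{eq:M} give $\Phi(w)\in\Gamma_w$. Now (a) follows from \eqref{eq:crit}. \qed

\subsection{Proof of Corollary~\ref{cor:ss}}\label{sec:ss}
A \emph{strictly semistable pair} consists of an integral separated $R$-scheme $\Xscr$ of finite presentation and a sum $\cH=\sum W_\rho$ of distinct horizontal prime divisors. We require that $\Xscr$ be covered by open sets with an \'etale map to the spectrum of
\[
A_0=R[x_0,\dots,x_d]/(x_0\cdots x_r-\varpi),
\]
where $\varpi\in R$ is a nonzero nonunit, and that on such an open set each $W_\rho$ be empty or defined by one of the $x_j$ with $j>r$.

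We recall the skeleton, cf.\ \cite[\S5]{Ber99}, \cite[\S4]{GRW16} and \cite[\S3.2]{AKS25}. Let $\xi$ be the generic point of a stratum in the special fiber. Choose an affine chart $\Spec A$ around $\xi$ which meets only the strata having $\xi$ in their closure, and on which the $x_i$ not vanishing at $\xi$ are invertible. Put $t=(x_1,\dots,x_d)$. The \emph{extended simplex} of $\xi$ is $\Theta=S(t;g)$, where $g$ generates the $R$-algebra $A$. The values of the $x_i$ vanishing at $\xi$ identify $\Theta$ with the product of a simplex and an orthant. The skeleton $\Sk(\Xscr,\cH)$ is the union of the extended simplices, so it is a skeleton in our sense. It is homeomorphic to the dual complex of the pair.

Let $\eta$ be a monomial valuation on $K(t)$, of any rank, which extends $\nu_K$ and is nonnegative on $A_0$. Let $O_\eta$ be its ring. The algebra $A\otimes_{A_0}O_\eta$ is \'etale over $O_\eta$. Its local rings at the points of the closed fiber are therefore valuation rings with value group $\Gamma_\eta$ \cite[Tag~0ASJ]{Stacks}. They are the rings of the extensions of $\eta$ which are nonnegative on $A$. Moreover, the residue field of $\eta$ is purely transcendental over that of its center on $\Spec A_0$. So such an extension is determined by its center on $\Spec A$. The same discussion applies to $A\otimes_RK$ and the trivial valuation on $K$.

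In particular,
\begin{equation}\label{eq:unram}
\Gamma_w=\Gamma+\textstyle\sum_i\ZZ\,w(t_i)\qquad\text{for all }w\in\tS(t;g).
\end{equation}
By compactness, each $\trop(h)$ agrees at every point of $\Theta$ with one of finitely many functions $\trop(at^m)$. So tropicalizations are piecewise integral $\Gamma$-affine on $\Theta$. Conversely, a function which is piecewise integral $\Gamma$-affine on each extended simplex is piecewise affine and integral.

It remains to compare the two notions of parallelism. Let $\lambda$ be a half-line in $\Theta$, with direction $u=(u_\rho)$ in the orthant. The valuation $\nu_\lambda$ is trivial on $K$, is $t$-monomial, and is nonnegative on $A\otimes_RK$. It takes the value $u_\rho$ on the coordinate defining $W_\rho$, and the value $0$ on the other coordinates. Its center is thus the generic point $\zeta$ of the component of $\bigcap_{u_\rho>0}W_\rho$ which passes through $\xi$. By the uniqueness noted above, $\nu_\lambda$ is the quasi-monomial valuation at $\zeta$ with weights $u$ \cite[\S3.1]{JM12}. Hence $\nu_\lambda$ and the pair $(\zeta,u)$ determine each other. This pair is precisely the half-line of the recession fan defined by $\lambda$. The corollary now follows from the equivalence of (a) and (b) in Theorem~\ref{thm:char}. \qed

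\section{Finite generation}\label{sec:fg}

\subsection{Proof of Theorem~\ref{thm:fg}}
Here $K$ is henselian of arbitrary rank.

Suppose that $K$ is defectless. By Proposition~\ref{prop:local} and compactness, there is a finite set $f\supseteq\cE$ whose values generate $\Gamma_w$ modulo $\Gamma$ for every $w\in\tS$. The two parts of Proposition~\ref{prop:lg} give $G=\langle\Gamma,f\rangle$. Thus (1) implies (2), and (2) trivially implies (3).

Suppose now that $K$ is not defectless. We first construct a curve which violates (2), by adapting Temkin's example from \cite{DHLY24}. By Ostrowski's lemma, the residue characteristic is a prime $p$, and the defect of any finite extension is a power of $p$. Take a finite normal extension of $K$ with nontrivial defect. By Sylow's theorem, it consists of an extension of degree prime to $p$, followed by a tower of extensions of degree $p$. Since the defect is multiplicative, one step of this tower is immediate. So there are a finite extension $K'/K$ and an immediate extension $K'(\theta)/K'$ of degree $p$. Let $q_\theta\in K'[T]$ be the minimal polynomial of $\theta$, and write $\nu$ for the valuation of $\bar K$.

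Let $X=\PP^1_{K'}$, viewed as a variety over $K$, and let $t=q_\theta(T)$. For $s\in\Gamma_\QQ$, let $\xi_s$ be the restriction to $K'(T)$ of the valuation on $\bar K(T)$ which is monomial in $T-\theta$ and gives it the value $s$. Then $\xi_s\in\tS(t;\emptyset)$, because $\init(t)$ is a nonconstant polynomial in $\init(T-\theta)$. Put
\[
J=\{s\in\Gamma_\QQ\mid s\leq\nu(\theta-a)\text{ for some }a\in K'\}.
\]
Since $K'(\theta)/K'$ is immediate, $J$ has no largest element. For a nonzero $q\in K'[T]$, the function $s\mapsto\xi_s(q)$ is a constant plus $\sum_\beta\min\{s,\nu(\theta-\beta)\}$, where $\beta$ runs through the roots of $q$. It is therefore affine on a final segment of $J$. Its slope $k(q)$ there is the number of roots $\beta$ such that $\nu(\theta-\beta)$ is an upper bound of $J$. We have $k(q)=0$ if $\deg q\leq1$. We also have $k(q_\theta)=p$, because $\nu(\theta'-a)=\nu(\theta-a)$ for all conjugates $\theta'$ of $\theta$ and all $a\in K'$.

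Let $q_0$ have minimal degree among the polynomials with $k(q_0)>0$. Expand any $q\neq0$ as $\sum r_iq_0^i$ with $\deg r_i<\deg q_0$. On a final segment of $J$, the values of the nonzero terms are affine functions with distinct slopes $ik(q_0)$, so they are eventually distinct. Hence $k(q)=ik(q_0)$ for some $i\leq\deg q/\deg q_0$. For $q=q_\theta$, this gives $p=ik(q_0)$ with $i\leq p/2$, and so $k(q_0)=p$. Consequently, $p$ divides $k(q)$ for all $q$.

Let $f\subset K'(T)^\times$ be finite. On a final segment $J'$ of $J$, the tropicalizations of its elements are affine with slopes in $p\ZZ$. So each element of $\langle\Gamma,f\rangle$ agrees at every point of $J'$ with one of finitely many such affine functions. On the other hand, for suitable $a\in K'$, we have $\xi_s(T-a)=s$ for infinitely many $s\in J'$. Thus $\trop(T-a)\notin\langle\Gamma,f\rangle$, and the group $G$ of this skeleton is not finitely generated.

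To violate (3), embed $\Spec K'[T]$ in an affine space $\mathbb A^n_K$. Let $u_1,\dots,u_{n-1}$ be a regular system of parameters at its generic point, and let $\tilde t$ be a lift of $t$ to the local ring there. Let $v$ be the lexicographic valuation on $K(\mathbb A^n)$ defined by the $u_i$. It has value group $\ZZ^{n-1}$ and residue field $K'(T)$. For $h\in K(\mathbb A^n)^\times$, let $h^*\in K'(T)^\times$ be the residue of $hu^{-v(h)}$. For each $w\in\tS(t;\emptyset)$, the map $h\mapsto(v(h),w(h^*))$ is a lexicographically ordered valuation, and it belongs to $\tS((\tilde t,u);\emptyset)$.

Suppose that the group of this last skeleton were generated by a finite set $f$. Put $H=\langle\Gamma,f^*\rangle\subseteq G$. The pairs in $\ZZ^{n-1}\times H$ are stable under sums, differences and lexicographic minima. So $\trop(h^*)\in H$ for all $h$. As $h\mapsto h^*$ is surjective, we get $G=H$, a contradiction. \qed

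\begin{Remark}\label{rem:tau}
Let $K$ be complete and real-valued in this example. Then $r=\sup J$ is a real number, and the $\xi_s$, for $s\in\RR$, form a line in the skeleton. Every tropicalization has slope divisible by $p$ immediately to the left of $\xi_r$. At each $\xi_s$ with $s<r$, however, some $\trop(T-a)$ has slope $1$. So $M_{\tau,\sigma}\neq M_{\sigma,\sigma}$ for $\tau=\{\xi_r\}$ and the edge $\sigma$ to its left.
\end{Remark}

\subsection{Generators modulo a prime}
From now on, $K$ is complete and real-valued, and $G=\langle\Gamma,f\rangle$ for a system of coordinates $f$. Every element of $G$ is then piecewise integral $\Gamma$-affine on $\Sigma\subseteq\RR^n$.

For a $\Gamma$-rational polyhedron $P\subseteq\Sigma$, let $M_P$ be the group of restrictions to $P$ of integral $\Gamma$-affine functions. The group $A_P=M_P/\Gamma$ is a quotient of $\ZZ^n$ of rank $\dim P$, and its torsion subgroup embeds in $\Gamma_\QQ/\Gamma$. Evaluation $M_P\to\Gamma_w$ is surjective for every $\Lambda$-point $w$ of $P$. It is bijective for some $w$, by Lemma~\ref{lem:points}(2).

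The same lemma and \eqref{eq:M} show that $\mu$ is the least integer such that all the groups $\Gamma_w/\Gamma$ are generated by $\mu$ elements. In particular, $G$ needs at least $\mu$ generators over $\Gamma$, and each $A_P$ is generated by $\mu$ elements.

The induction in the next proof is modeled on Forster's bound for the number of generators of a module \cite{For64}.

\begin{Lemma}\label{lem:modp}
For each prime $p$, there are $\mu$ elements of $G$ whose values generate $\Gamma_w/(\Gamma+p\Gamma_w)$ for every $w\in\tS$.
\end{Lemma}

\begin{proof}
Fix a $\Gamma$-rational complex with support $\Sigma$. Call a $\Lambda$-point \emph{generic} if it lies in a maximal cell, and no nonzero $\Gamma$-rational affine function on that cell vanishes at it. In any $\Gamma$-rational refinement, each maximal cell contains a generic point, and each generic point lies in exactly one cell, which is maximal.

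Suppose that $\Phi_1,\dots,\Phi_j\in G$ have been chosen. Let $H$ be the $\ell$-subgroup generated by them, $\Gamma$ and $pG$. Consider the $\mathbb F_p$-vector spaces $Q_w=\Gamma_w/H(w)$. Refine the complex so that $\Phi_1,\dots,\Phi_j$ restrict to elements of $M_P$ on each cell $P$, and put
\[
Q_P=M_P\big/\bigl(\Gamma+pM_P+\textstyle\sum_k\ZZ\,\Phi_k|_P\bigr).
\]
For $w\in P$, evaluation $Q_P\to Q_w$ is surjective. It is bijective if $w$ is generic.

Let $C_i\subseteq\tS$ be the closed set of the points which lie in some maximal cell $P$ such that $\trop(f_i)$ has class zero in $Q_P$. We have $G\subseteq H_\QQ$, and $w(f_i)\in H(w)$ on $C_i$. By Proposition~\ref{prop:lg}(1), there is $h_i\in H$ which equals $\trop(f_i)$ on $C_i$. Put
\[
\Phi_{j+1}=\max_i|\trop(f_i)-h_i|.
\]
Let $w$ be generic with $Q_w\neq0$. Some $w(f_i)$ has nonzero class in $Q_w$, so $\Phi_{j+1}(w)\neq0$. Hence $\Phi_{j+1}(w)=\pm(w(f_i)-h_i(w))$ for an index $i$ with $w\notin C_i$. For this index, $w(f_i)$ has nonzero class in $Q_w$, and so does $\Phi_{j+1}(w)$.

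Each step thus lowers $\dim Q_w$ at every generic point where it is positive. After $\mu$ steps, $Q_w=0$ at all generic points. Then $Q_P=0$ for all maximal cells, and $Q_w=0$ for all $w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}
Put $m=\max\{2\dim S+1,\mu\}$. We first arrange that, for each prime $p$, some $m$ integral linear combinations of the coordinates generate all the groups $\Gamma_w/(\Gamma+p\Gamma_w)$.

Take a $\Gamma$-rational complex with support $\Sigma$, and let $s$ be its number of cells. If $p>s$, then $\mathbb F_p^n$ is not a union of $s$ proper subspaces. We can then choose $m$ elements of $\ZZ^n$ one after the other, each enlarging the span in every $A_\sigma/pA_\sigma$ which is not yet spanned. Since $m\geq\mu$, they generate all these spaces. For the finitely many primes $p\leq s$, we append to $f$ rational functions whose tropicalizations are given by Lemma~\ref{lem:modp}. The enlarged system of coordinates has the desired property for all primes. We again write $f$, $n$ and $\Sigma$ for it, and we choose a $\Gamma$-rational complex with support $\Sigma$.

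For cells $\sigma,\sigma'$, let $V_{\sigma,\sigma'}\subseteq\RR^n$ be the linear span of the differences $y-y'$ with $y\in\sigma$ and $y'\in\sigma'$. Its dimension is at most $2\dim S+1$. Apply Lemma~\ref{lem:sieve} to the groups $A_\sigma$ and the duals of the spaces $V_{\sigma,\sigma'}$. We obtain $a_1,\dots,a_m\in\ZZ^n$. Put $h_i=f^{a_i}$ and $H=\langle\Gamma,h_1,\dots,h_m\rangle$. Since the $a_i$ generate each $A_\sigma$, we have $H(w)=\Gamma_w$ for all $w\in\tS$.

The linear map $\pi=(a_1,\dots,a_m)\colon\RR^n\to\RR^m$ is injective on each $V_{\sigma,\sigma'}$. So it maps $\Sigma$ bijectively onto a $\Gamma$-rational polyhedral set, and its inverse is piecewise affine and Lipschitz. By Lemma~\ref{lem:PA}, applied to $\pi(\Sigma)$, we get $G\subseteq H_\QQ$. Proposition~\ref{prop:lg}(1) now gives $G=H$.

Thus $\trop(h_1),\dots,\trop(h_m)$ generate the semifield. They embed $S$ in $\RR^m$, and every tropicalization is a piecewise integral $\Gamma$-affine function of them. So they define a faithful tropicalization.

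\smallskip

In case (1), $K$ is defectless, and $G$ is finitely generated by Theorem~\ref{thm:fg}. The finite subgroups of $\Gamma_\QQ/\Gamma$ are cyclic, so $\mu\leq\dim S+1$. In case (2), \eqref{eq:unram} and Proposition~\ref{prop:lg} show that $G=\langle\Gamma,\cE\rangle$ and that $\mu\leq d$. Since $\dim S\leq d$, we have $m\leq2d+1$ in both cases.

\smallskip

It remains to prove that this bound is attained. The rational function
\[
\phi(z)=\frac{z(z-1)}{z^3-z^2+1}
\]
defines a finite morphism $\PP^1_R\to\PP^1_R$ of degree three. Its fiber over $0$ is the disjoint union of the sections $0$, $1$ and $\infty$. These sections lie in the open set $U\subseteq\phi^{-1}(\mathbb A^1_R)$ on which $\phi$ is \'etale. For a nonzero nonunit $\varpi\in R$, consider the closed subscheme
\[
\bigl\{\phi(z_0)\cdots\phi(z_d)=\varpi\bigr\}\subseteq U^{d+1}.
\]
It is \'etale over the normal scheme $\Spec R[x_0,\dots,x_d]/(x_0\cdots x_d-\varpi)$, and its special fiber is connected. The connected component $\Xscr$ which contains the special fiber is therefore integral and strictly semistable.

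The closed strata of its special fiber are obtained by requiring $z_i=a_i$ for $i$ in a nonempty subset of $\{0,\dots,d\}$, with $a_i\in\{0,1,\infty\}$. So the skeleton of $\Xscr$ is the join of $d+1$ copies of a set with three points. By the theorem of van Kampen and Flores \cite[Chapter~5]{Mat03}, this complex has no continuous injection into $\RR^{2d}$. Since generators of the semifield separate the points of the skeleton, $2d+1$ of them are needed. \qed

\end{document}
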